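\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Hall-MHD equations with partial diffusion]{Local well-posedness for the Hall-MHD equations with partial magnetic diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hall term costs one derivative in the Sobolev estimates for the three-dimensional Hall-magnetohydrodynamics (Hall-MHD) equations. The classical local theory compensates with a magnetic diffusion that acts in every direction and at every point. This paper treats diffusion that acts in only one or two directions, with any exponent $\frac12<\alpha\le1$, or in only part of the domain. We prove local well-posedness for large data in $H^s$, $s>\frac72$, with or without viscosity, under a control condition on the initial magnetic field lines. On the torus, diffusion in a single direction suffices for an open dense set of data, although some data admit no solution. On $\R^3$, the problem with directional diffusion is well-posed on an open dense set if the diffusive directions and the field at infinity span $\R^3$. If they do not, generic data admit no solution.
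\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Hall-MHD equations with partial magnetic diffusion,
\begin{equation}\label{H}
\left\{
\begin{array}{l}
\partial_t u+u\cdot\nabla u+\nabla\pi-\nu\Delta u=B\cdot\nabla B,\\
\partial_t B+u\cdot\nabla B+\nabla\times((\nabla\times B)\times B)+\cD B=B\cdot\nabla u,\\
\nabla\cdot u=\nabla\cdot B=0,\qquad (u,B)|_{t=0}=(u_0,B_0),
\end{array}
\right.
\end{equation}
on $\M=\T^3$ or $\R^3$. Here $u$ is the velocity, $B$ the magnetic field, $\pi$ the pressure and $\nu\ge0$ the viscosity. The diffusion is
$$
\cD B=\Lambda_V^{2\alpha}B+\nabla\times(k^2\,\nabla\times B),\qquad \tfrac12<\alpha\le1 .
$$
In this formula $V$ is a subspace of $\R^3$, $\xi_V$ is the orthogonal projection of $\xi$ onto $V$, and $\Lambda_V$ is the multiplier with symbol $|\xi_V|$. The real function $k(x)$ is smooth and bounded with all its derivatives. The main examples are $-\partial_3^2$, $-\partial_1^2-\partial_2^2$, and a resistivity $k^2$ supported in a subregion. We write $B=\bar B+b$, where $\bar B$ is a constant field, taken to be zero on $\T^3$. The unknown $U=(u,b)$ lies in the space $\cH^s$ of pairs of divergence-free $H^s$ fields, and $\|\cdot\|_s$ is the $H^s$ norm.

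Local solutions for $\cD=-\Delta$ were constructed by Chae, Degond and Liu \cite{CDL}. Chae, Wan and Wu \cite{CWW} showed that $(-\Delta)^\alpha$ is enough if $\alpha>\frac12$ and $s>\frac52$. For $\cD=0$, Jeong and Oh proved ill-posedness, including nonexistence \cite{JO1,JO3}. They also proved that the non-resistive electron MHD equation, the equation for $B$ with $u=0$, is well-posed on $\R^3$ for nonvanishing, nontrapping fields that approach a nonzero constant in a summable way \cite{JO2}. Intermediate situations have been studied for the $2\frac12$-dimensional electron MHD system by Dai and Babaei \cite{DB} and by Peng \cite{Pe}. There the diffusion is distributed unequally between the components of $B$, but it is elliptic in the variables on which $B$ depends. Directional diffusion has been widely studied for MHD without the Hall term (see, e.g., \cite{CW}), where local existence is not in question. For \eqref{H} we know of no earlier local theory for such diffusion without symmetry assumptions.

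The obstacle is visible in the $H^s$ energy estimate. The Hall operator is skew-symmetric and of second order, so its commutator with $s$ derivatives contributes a term of size
$$
\|\nabla B\|_{L^\infty}\|b\|_{s+1/2}^2 .
$$
In \cite{CWW} this term is interpolated between the energy and the dissipation. When $\cD$ is degenerate, this is possible only in the part of phase space where $\cD$ is elliptic. Elsewhere one has to follow the whistler waves, which move along the Hamiltonian flows of $\pm|\xi|\,B(x)\cdot\xi$. Since the Hamiltonian is conserved, $|\xi|$ can become large only if $\xi$ becomes nearly orthogonal to $B$. Waves with $\xi\perp B$ travel along field lines, and it is these waves that must be damped.

\begin{define}\label{def}
A field $B\in C^2\cap W^{2,\infty}$ is \emph{controlled} if the system
\begin{equation}\label{flow}
\dot x=B(x),\qquad \dot\xi=-DB(x)^{T}\xi,\qquad DB=(\partial_jB_i)_{ij},
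\end{equation}
has no solution with $\xi\ne0$ such that $k(x)=0$, $\xi_V=0$ and $B(x)\cdot\xi=0$ for all real times.
\end{define}

For horizontal diffusion this says that no entire field line lies in the set $\{B_3=\partial_1B_3=\partial_2B_3=0\}$. For $V=\{0\}$ it says that every field line meets the resistive region $\{k\ne0\}$. Zeros of $B$ count as field lines. On $\R^3$ we also need control at infinity, so we introduce the assumption
\begin{equation}\label{A}
\M=\T^3,\qquad\text{or}\qquad \M=\R^3\ \text{ and }\ V+\R\bar B=\R^3 .
\end{equation}

\begin{thm}\label{main}
Assume \eqref{A}. Let $s>\frac72$ and $U_0=(u_0,b_0)\in\cH^s$, and suppose that $B_0=\bar B+b_0$ is controlled. Then there are $T>0$ and a neighborhood $\mathcal O$ of $U_0$ in $\cH^s$ such that \eqref{H} has a solution $U\in C([0,T];\cH^s)$ for each datum in $\mathcal O$. The solution is unique in $L^\infty(0,T;\cH^s)$, and the solution map $\mathcal O\to C([0,T];\cH^s)$ is continuous.
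\end{thm}

The second theorem determines the generic behavior for every directional diffusion.

\begin{thm}\label{generic}
Let $k=0$, $\dim V\in\{1,2\}$ and $s>\frac72$. Call a datum \emph{unsolvable} if it has no solution in $L^\infty(0,T;\cH^s)$ for any $T>0$.
\begin{enumerate}
\item[(i)] If \eqref{A} holds, the data with controlled $B_0$ form an open dense subset of $\cH^s$.
\item[(ii)] If \eqref{A} fails, the unsolvable data form a dense $G_\delta$ subset of $\cH^s$.
\item[(iii)] Unsolvable data exist also when \eqref{A} holds. On $\T^3$ they can be arbitrarily small.
\end{enumerate}
\end{thm}

Thus $-\partial_3^2B$ alone makes \eqref{H} well-posed for generic periodic data. On $\R^3$, horizontal diffusion does so exactly when $\bar B_3\ne0$, and in particular not for fields of finite energy. We do not claim that control is necessary for each individual datum. The time $T$ depends on the geometry of $B_0$ as well as on the size of the data. Both theorems hold for electron MHD, with the velocity deleted from the proofs.

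Theorem \ref{main} is proved with a paradifferential energy. Away from the set $B\cdot\xi=0$ its symbol is a power of the Hamiltonian, so undamped waves may be trapped there without harm. Near that set the symbol decreases along the rays until they are damped. The remaining error lies where $\cD$ is elliptic and is absorbed as in \cite{CWW}. Weights that are monotone along rays go back to Doi \cite{Doi}. They were used for electron MHD in \cite{JO2}, where the splitting into two polarizations and their first-order coupling also appear. We remove part of this coupling by a correction of the kind used for Schr\"odinger equations in \cite{KPV}. Definition \ref{def} is a relative of the geometric control condition of Rauch and Taylor \cite{RT}; see \cite{KR} for its role in damped Schr\"odinger equations. The negative results use the degenerate dispersion mechanism of \cite{JO1,JO3}, with wave packets that avoid the diffusion.

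Section \ref{s2} gives the \emph{a priori} bound and Section \ref{s3} proves Theorem \ref{main}. Sections \ref{s4} and \ref{s5} prove Theorem \ref{generic}. The appendix lists the facts about paradifferential operators that we use.

\section{Local a priori bound}\label{s2}

In this section and the next, the hypotheses of Theorem \ref{main} are in force. For $0<\varepsilon\le1$, the \emph{regularized system} is \eqref{H} with $\cD$ replaced by $\cD-\varepsilon\Delta$. On divergence-free fields,
$$
\cD-\varepsilon\Delta=M^*M,\qquad M=(M_1,M_2,M_3)=(\Lambda_V^\alpha,\ k\nabla\times,\ \sqrt\varepsilon\,\nabla\times).
$$

\begin{prop}\label{bound}
There are $\delta>0$, $C_*\ge1$ and an increasing function $C(\cdot)$, independent of $\varepsilon$, with the following property. If $U\in C^1([0,T];\cH^\infty)$ solves the regularized system and
\begin{equation}\label{boot}
\|U(t)\|_s\le R,\qquad \|B(t)-B_0\|_{W^{1,\infty}}\le\delta\qquad(0\le t\le T),
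\end{equation}
then $\|U(t)\|_\sigma\le C_*e^{C(R)t}\|U(0)\|_\sigma$ on $[0,T]$ for $\sigma\in\{s,s+1\}$.
\end{prop}

We first convert the control condition into a pair of weights. Write
$$
n=\frac{\xi}{|\xi|},\qquad p=|\xi|\,B\cdot\xi,\qquad \{p,g\}=\partial_\xi p\cdot\partial_xg-\partial_xp\cdot\partial_\xi g .
$$
Functions on $\M\times S^2$ are viewed as homogeneous of degree zero in $\xi$. Matrices carry the operator norm, and $K=1+\|DB_0\|_{L^\infty}$.

\begin{lemma}\label{weights}
There are $\kappa,\delta>0$ and real $g,h\in C_c^\infty(\M\times S^2)$, with $(s+1)\kappa|h|\le\frac12$, such that the symbols
$$
\rho=|\xi|^2e^g,\qquad \rho_\pm=\rho\,e^{\mp\kappa h}
$$
have the following property. If $\|B-B_0\|_{W^{1,\infty}}\le\delta$, then $|DB|\le K$ and
\begin{equation}\label{escape}
\mp\{p,\log\rho_\pm\}\ge8K\kappa(1+|h|)|\xi|
\end{equation}
on the set $\mathcal N=\{\max(|k|,|n_V|,|B\cdot n|)\le2\delta\}$.
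\end{lemma}

\begin{proof}
Let $X$ be the $C^1$ vector field on $\M\times S^2$ induced by \eqref{flow} for $B_0$, and let $t\mapsto z_t$ be the orbit of a point $z$. Set
$$
q=k^2+|n_V|^2+(B_0\cdot n)^2,\quad \Sigma=\{q=0\},\quad I(t,z)=\int_0^tq(z_\tau)\,d\tau .
$$
By \eqref{A}, the small sublevel sets of $q$ are compact. There is $T_1$ such that $I(T_1,\cdot)>0$ on $\Sigma$. Otherwise $\Sigma$ would contain arbitrarily long orbit segments. A limit point of their midpoints would then have its entire orbit in $\Sigma$, which is excluded.

Given a smooth function $c$, define the $C^1$ functions
$$
G_j(z)=-\int_0^{T_1}c(z_t)\,e^{-jI(t,z)}\,dt .
$$
Since $XI=\partial_tI-q(z)$, we have for $z\in\Sigma$
$$
XG_j(z)=c(z)-c(z_{T_1})\,e^{-jI(T_1,z)},
$$
and this tends to $c$ uniformly on $\Sigma$. After cutting off and mollifying $G_j$, we see that every continuous function on $\Sigma$ is a uniform limit of functions $XG$ with $G\in C_c^\infty$.

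Choose such a $G$ with $XG\ge1$ on $\Sigma$ and put $h=\sinh(20KG)$. Then $Xh\ge10K(1+|h|)$ on $\Sigma$. Fix $\kappa$ with $(s+1)\kappa|h|\le\frac12$. Next choose $g$ with $|Xg-2n\cdot DB_0n|\le K\kappa$ on $\Sigma$. For $B=B_0$ we obtain on $\Sigma$, where $B_0\cdot\xi=0$,
$$
\mp|\xi|^{-1}\{p,\log\rho_\pm\}=\kappa Xh\mp(Xg-2n\cdot DB_0n)\ge9K\kappa(1+|h|).
$$
The left side is continuous in $(x,n,B(x),DB(x))$, and $\mathcal N\subset\{q\le17\delta^2\}$. Compactness gives \eqref{escape} for small $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bound}]
Take $\delta$ from Lemma \ref{weights}. Implicit constants may depend on $R$ and $\nu$ but not on $\varepsilon$. Let $v=u-\nabla\times B$ be the electron velocity (compare \cite{DT}). Since $s>\frac72$, the equations and \eqref{boot} give
\begin{equation}\label{coef}
\|B\|_{W^{2,\infty}}+\|v\|_{W^{1,\infty}}+\|\partial_tB\|_{s-2}+\|\partial_tB\|_{L^\infty}\lesssim1 .
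\end{equation}

\emph{Step 1. Paralinearization.} Put
$$
u^\flat=(1-\Delta)^{-1}u,\qquad \Phi=\nabla\times u^\flat,\qquad w=b-\Phi .
$$
Then $\nabla\cdot w=0$, $v=u^\flat-\nabla\times w$ and $\|\Phi\|_{\sigma+1}\lesssim\|u\|_\sigma$. The equations read
\begin{align*}
\partial_tb&=\nabla\times(v\times B)-M^*Mb,\\
\partial_t\Phi&=\nabla\times(1-\Delta)^{-1}\big(\nabla\cdot(B\otimes B-u\otimes u)+\nu\Delta u\big).
\end{align*}
By Proposition \ref{calc}(d), $v\times B=-T_B\times v+T_v\times b$ up to a term of $H^{\sigma+1}$ norm $\lesssim\|U\|_\sigma$. Also $\nabla\times(T_v\times b)=T_{Dv}b-T_v\cdot\nabla b$. Therefore
\begin{equation}\label{w}
\begin{gathered}
\partial_tw+Lw+T_v\cdot\nabla w+M^*(Mw+M\Phi)=f,\\
\|f\|_\sigma\lesssim\|U\|_\sigma+\nu\|\nabla u\|_\sigma .
\end{gathered}
\end{equation}
Here $f$ collects the curl of the remainder and the terms $\nabla\times(T_B\times u^\flat)$, $T_{Dv}b$, $T_v\cdot\nabla\Phi$ and $\partial_t\Phi$, while
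$$
Lw=-\nabla\times(T_B\times(\nabla\times w))=(T_B\cdot\nabla-T_{DB})\nabla\times w .
$$
The first expression and Proposition \ref{calc}(c) show that $L+L^*$ has order zero.

Let $J$ be the Hermitian matrix $Jy=i\,n\times y$. Then $P=J^2$ is the projection onto $n^\perp$, and $\Pi_\pm=\frac12(P\pm J)$ are orthogonal projections with sum $P$. The second expression for $L$ gives
$$
L=T_{\ell_2+\ell_1},\qquad \ell_2=ipJ\in\Gamma^2_2,\qquad \ell_1=-|\xi|\,DB\,J\in\Gamma^1_1 .
$$
The coupling between the two polarizations is described by
$$
Z=P[\ell_1,J]P=|\xi|(JHJ-H),\qquad H=P\,DB\,P .
$$
The antisymmetric part of $H$ is a multiple of $J$ and drops out of $Z$. Hence
\begin{equation}\label{Z}
Z^*=Z=PZP,\qquad JZ=-ZJ,\qquad |Z|\le2K|\xi| .
\end{equation}

\emph{Step 2. The energy.} Fix smooth even functions $\chi,\tilde\chi$ with $\chi^2+\tilde\chi^2=1$, $\chi=1$ on $[-1,1]$ and $\operatorname{supp}\chi\subset[-2,2]$. Choose $N\ge1$ with $N^{-1}\le\rho_\pm/|\xi|^2\le N$. For $y>0$ and real $p$, set
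$$
F(y,p)=y^\sigma+\int_y^\infty\sigma\tau^{\sigma-1}\,\tilde\chi^2\Big(\frac{Np}{\delta\tau}\Big)\,d\tau .
$$
The integrand vanishes for $\tau\ge N|p|/\delta$. Thus $F$ is smooth and homogeneous of degree $\sigma$, with $F\ge y^\sigma$ and $\partial_yF=\sigma y^{\sigma-1}\chi^2(Np/\delta y)$. With $p=|\xi|B(t,x)\cdot\xi$, define
$$
F_\pm=F(\rho_\pm,p),\qquad \chi_\pm=\chi\Big(\frac{Np}{\delta\rho_\pm}\Big),\qquad \phi=\chi\Big(\frac{2N^2B\cdot n}{\delta}\Big).
$$
A tilde on a cutoff means that $\chi$ is replaced by $\tilde\chi$. On the supports of $\chi_\pm$ we have $|B\cdot n|\le2\delta$. On the support of $\phi$ we have $\chi_\pm=1$ and $F_\pm=\rho_\pm^\sigma$. Let $a_0=\frac12(F_++F_-)$, $a_1=\frac12(F_+-F_-)$ and
$$
a=a_0\,\mathrm{Id}+a_1J\in\Gamma^{2\sigma}_2,\qquad r=\frac{i\,\tilde\phi^2a_1}{2p}\,JZ\in\Gamma^{2\sigma-1}_1 .
$$
The division is allowed because $\tilde\phi$ vanishes near $p=0$.

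The eigenvalues of $a$ are $F_+$, $F_-$ and $a_0$, so $a\ge N^{-\sigma}|\xi|^{2\sigma}$. Apply Proposition \ref{calc} to $a^{\pm1/2}$ and interpolate the lower-order terms. For large $C_1$, the operator $A=T_{a+r}+C_1$ then satisfies
\begin{equation}\label{coer}
c_0\|y\|_\sigma^2\le\re\langle Ay,y\rangle\le c_0^{-1}\|y\|_\sigma^2
\end{equation}
for all vector fields $y$. Only the $\Gamma_1$ bounds of $a$ and the $\Gamma_0$ bounds of $r$ enter here. These are determined by $\|B\|_{W^{1,\infty}}$, so $c_0$ and $C_1$ do not depend on $R$. Our energy is $E=\re\langle Aw,w\rangle$.

\emph{Step 3. The Hall term.} The contribution of $L$ to $dE/dt$ is
\begin{equation}\label{skew}
\re\langle[L,A]w,w\rangle-\re\langle(L+L^*)Aw,w\rangle,
\end{equation}
and the second term is $O(\|w\|_\sigma^2)$. Since $[\ell_2,a]=0$, the operator $[L,A]$ equals $T_{S'}$ up to order $2\sigma$, where
$$
S'=\frac1i(\partial_\xi\ell_2\cdot\partial_xa-\partial_\xi a\cdot\partial_x\ell_2)+[\ell_1,a]+[\ell_2,r]\in\Gamma_1^{2\sigma+1}.
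$$
As $w$ is divergence-free, we may replace $S'$ by $S=PS'P$ at the cost of $O(\|w\|_\sigma^2)$. We have $P(\partial_{\xi_j}J)P=0$, since the triple product of three vectors in $n^\perp$ vanishes. Thus
$$
S=\{p,a_0\}J+\{p,a_1\}P+a_1Z+ip[J,r].
$$
By \eqref{Z}, $[J,JZ]=2Z$, so $ip[J,r]=-\tilde\phi^2a_1Z$. Moreover $\{p,p\}=0$, so $\{p,F_\pm\}=\partial_yF(\rho_\pm,p)\{p,\rho_\pm\}$. We arrive at
\begin{equation}\label{S}
\begin{gathered}
S=-\chi_+^2d_+\Pi_+-\chi_-^2d_-\Pi_-+\phi^2a_1Z,\\
d_\pm=\mp\sigma\rho_\pm^\sigma\{p,\log\rho_\pm\}.
\end{gathered}
\end{equation}

Let $\theta_1=\chi(|n_V|/\delta)$, $\theta_2=\chi(k/\delta)$ and $\theta=\theta_1\theta_2$. The supports of $\theta\chi_\pm$ and $\theta\phi$ lie in $\mathcal N$. There \eqref{escape} and $\sigma\kappa|h|\le\frac12$ give
$$
d_\pm\ge4K\sigma\kappa(1+|h|)\rho^\sigma|\xi| .
$$
On the support of $\phi$ we have $a_1=-\rho^\sigma\sinh(\sigma\kappa h)$, and hence
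$$
|a_1Z|\le4K\sigma\kappa|h|\,\rho^\sigma|\xi| .
$$
It follows that the Hermitian matrix
$$
Q=d_+\Pi_++d_-\Pi_--a_1Z+|\xi|^{2\sigma+1}(\mathrm{Id}-P),
$$
which commutes with $P$, is bounded below by $c|\xi|^{2\sigma+1}$ on the support of $\theta\phi$. The symbols
$$
m_0=\theta\phi\,Q^{1/2}P,\qquad m_\pm=\theta\tilde\phi\,\chi_\pm d_\pm^{1/2}\Pi_\pm
$$
therefore belong to $\Gamma_1^{\sigma+1/2}$. By \eqref{S}, $\theta^2S=-\sum_jm_j^*m_j$, so
\begin{equation}\label{sign}
\re\langle T_{\theta^2S}w,w\rangle\le-\sum_j\|T_{m_j}w\|_0^2+C\|w\|_\sigma^2 .
\end{equation}

For the rest of $S$, write $1-\theta^2=\tilde\theta_1^2+\theta_1^2\tilde\theta_2^2$ and set $w_1=T_{\tilde\theta_1}w$, $w_2=\tilde\theta_2w$. Moving one cutoff onto each factor gives
$$
|\langle T_{(1-\theta^2)S}w,w\rangle|\lesssim\|w_1\|_{\sigma+1/2}^2+\|w_2\|_{\sigma+1/2}^2+\|w\|_\sigma^2 .
$$
We have $|\xi_V|\ge\delta|\xi|$ on the support of $\tilde\theta_1$. The function $\tilde\theta_2/k$ is bounded with all its derivatives, so $M_2w$ and $w$ control the curl and divergence of $w_2$. Consequently
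$$
\|w_1\|_{\sigma+\alpha}+\|w_2\|_{\sigma+1}\lesssim\|Mw\|_\sigma+\|w\|_\sigma .
$$
As in \cite{CWW}, we now use $\|w_j\|_{\sigma+1/2}^2\le\|w_j\|_\sigma^{2-1/\alpha}\|w_j\|_{\sigma+\alpha}^{1/\alpha}$ and $1/\alpha<2$. Together with \eqref{sign} and Young's inequality, this shows that \eqref{skew} is at most
\begin{equation}\label{hall}
\tfrac12c_0\|Mw\|_\sigma^2+C\|w\|_\sigma^2 .
\end{equation}

\emph{Step 4. The other terms.} The operator $T_v\cdot\nabla$ has the scalar imaginary symbol $iv\cdot\xi\in\Gamma_1^1$. Its symmetric part has order zero and its commutator with $A$ has order $2\sigma$. By the analogue of \eqref{skew}, it contributes $O(\|w\|_\sigma^2)$.

By \eqref{coef}, $\partial_ta\in\Gamma_0^{2\sigma}$. The symbol $r$ is linear in $DB$, with coefficients smooth in $(x,\xi,B)$. Hence $\partial_tr=r_0+\sum_j\partial_{x_j}r_j$ with $r_0,r_j\in\Gamma_0^{2\sigma-1}$. Since $T_{\partial_{x_j}r_j}=[\partial_j,T_{r_j}]$, the operator $\partial_tA$ has order $2\sigma$.

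The commutators of $A$ with $M_j$ and $M_j^*$ also have order $2\sigma$. For $T_r$ this follows by adding orders. For $T_a$ and $j=2,3$, it holds because the principal symbols of $M_j$ and $M_j^*$ are scalar multiples of $J$. For $T_a$ and $j=1$ it is Lemma \ref{schur}, which applies because $g,h$ have compact support and $\|b\|_3\le R$. With $y=Mw+M\Phi$, the diffusion thus contributes
$$
-\re\langle Ay,Mw\rangle-\re\langle AMw,y\rangle+O(\|y\|_\sigma\|w\|_\sigma).
$$
By \eqref{coer} and $\|M\Phi\|_\sigma\lesssim\|u\|_\sigma$, this is at most $-\frac32c_0\|Mw\|_\sigma^2+C\|U\|_\sigma^2$. Combining these bounds with \eqref{w} and \eqref{hall},
\begin{equation}\label{E}
\frac{dE}{dt}+c_0\|Mw\|_\sigma^2\le C\|U\|_\sigma^2+C\nu\|\nabla u\|_\sigma\|U\|_\sigma .
\end{equation}

\emph{Step 5. The velocity.} If $\nu>0$, put $E_1=\|u\|_\sigma^2$. The product estimate gives
$$
\frac{dE_1}{dt}+\nu\|\nabla u\|_\sigma^2\le C\|U\|_\sigma^2 .
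$$
If $\nu=0$, put $E_1=\|\Omega\|_{\sigma-1}^2$, where $\Omega=b+\nabla\times u$ is the classical magneto-vorticity. The Hall term cancels the curl of the Lorentz force, so
$$
\partial_t\Omega+u\cdot\nabla\Omega=(\bar B+\Omega)\cdot\nabla u-M^*(Mw+M\Phi).
$$
Since $u$ and $\Omega$ are bounded in $W^{1,\infty}$, the usual commutator and product estimates \cite{BCD} give
$$
\frac{dE_1}{dt}\le C\|U\|_\sigma^2+C\|U\|_\sigma\|Mw\|_\sigma .
$$
In both cases $\mathcal E=E+E_1+\|U\|_0^2$ is comparable to $\|U\|_\sigma^2$, with constants independent of $R$. This follows by interpolation from \eqref{coer} and
$$
\|b\|_\sigma\le\|w\|_\sigma+C\|u\|_{\sigma-1},\qquad \|u\|_\sigma\le C(\|\Omega\|_{\sigma-1}+\|U\|_{\sigma-1}).
$$
The norm $\|U\|_0$ does not increase. Adding the estimate for $E_1$ to \eqref{E} yields $d\mathcal E/dt\le C(R)\mathcal E$, which proves the proposition.
\end{proof}

\section{Local existence and uniqueness}\label{s3}

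We start with an $L^2$ stability estimate, which needs neither \eqref{A} nor control. Its linear form is in \cite{JO1}. Let $U\in L^\infty(0,T;\cH^s)$ solve \eqref{H} or the regularized system. Let $U'$ be in the same class and solve the same system with an error $\mathcal R$. Then
\begin{equation}\label{stab}
\begin{gathered}
\|(U-U')(t)\|_0\le e^{C\mu t}\Big(\|(U-U')(0)\|_0+\int_0^t\|\mathcal R\|_0\,d\tau\Big),\\
\mu=\sup_{[0,t]}\big(\|\nabla u'\|_{L^\infty}+\|\nabla B'\|_{W^{1,\infty}}\big).
\end{gathered}
\end{equation}
Indeed, with $y=B-B'$, the Hall terms enter the energy identity for $U-U'$ through
$$
\int\big((\nabla\times y)\times B+(\nabla\times B')\times y\big)\cdot\nabla\times y=\int\big(y\cdot\nabla(\nabla\times B')\big)\cdot y .
$$
The diffusion terms are nonnegative, and the others are those of ideal MHD.

\begin{proof}[Proof of Theorem \ref{main}]
Uniqueness follows from \eqref{stab}. For fixed $\varepsilon>0$ and integers $j\ge3$, the energy method of \cite{CDL} gives
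$$
\frac d{dt}\|U\|_j^2+\varepsilon\|\nabla b\|_j^2\le C_{\varepsilon,j}(1+\|\nabla U\|_{L^\infty}^2)\|U\|_j^2 .
$$
Here the Hall term is bounded by $C\|\nabla B\|_{L^\infty}\|b\|_j\|\nabla b\|_j$, and the additional diffusion satisfies $\langle\cD b,b\rangle_{H^j}\ge-C\|b\|_j^2$. By Friedrichs approximation, each datum in $\cH^\infty$ has a smooth regularized solution, which continues as long as its $\cH^s$ norm is bounded.

Let $R=4C_*(\|U_0\|_s+1)$. Choose $\eta\le1$ so that $\|U(0)-U_0\|_s<\eta$ implies $\|B(0)-B_0\|_{W^{1,\infty}}\le\delta/4$. While \eqref{boot} holds, \eqref{coef} and interpolation give
$$
\|B(t)-B(0)\|_{W^{1,\infty}}\le C\|b(t)-b(0)\|_{s-1}\le C(R)t^{1/2}.
$$
Take $T$ with $e^{C(R)T}\le2$ and $C(R)T^{1/2}\le\delta/4$. By Proposition \ref{bound}, both bounds in \eqref{boot} then improve by a factor of two. So for smooth data within distance $\eta$ of $U_0$, the regularized solutions exist on $[0,T]$ and satisfy
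\begin{equation}\label{unif}
\|U(t)\|_s\le R,\qquad\|U(t)\|_{s+1}\le2C_*\|U(0)\|_{s+1}.
\end{equation}
By \eqref{stab}, the solutions with parameters $\varepsilon$ and $\varepsilon'$ differ by $O(|\varepsilon-\varepsilon'|)$ in $C([0,T];L^2)$. By interpolation they converge in $C([0,T];\cH^s)$ to a solution of \eqref{H} satisfying \eqref{unif}.

We pass to general data by the frequency envelope method (see \cite{IT}). Let $S_j$ be the Fourier projection onto $|\xi|\le2^j$, and set $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$ for $j\ge1$. Let $\mathcal O$ be the ball of radius $\eta/2$ about $U_0$, and fix $j_0$ with $\|U_0-S_{j_0}U_0\|_s<\eta/2$. For $\widetilde U\in\mathcal O$ and $j\ge j_0$, the datum $S_j\widetilde U$ has a solution $U^j$ on $[0,T]$. Define the square summable sequence
$$
c_j=\sum_l2^{-|j-l|}\|\Delta_l\widetilde U\|_s .
$$
By \eqref{unif} and \eqref{stab}, uniformly on $[0,T]$,
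$$
\|U^j\|_{s+1}\lesssim2^jc_j,\qquad\|U^{j+1}-U^j\|_0\lesssim2^{-sj}c_j .
$$
Hence $\|\Delta_l(U^{j+1}-U^j)\|_s\lesssim2^{-|j-l|}c_j$. Summing,
\begin{equation}\label{tail}
\sup_{[0,T]}\|U^{j'}-U^j\|_s^2\lesssim\sum_{l\ge j}c_l^2\qquad(j'>j).
\end{equation}
Thus $U^j$ converges in $C([0,T];\cH^s)$ to a solution with datum $\widetilde U$.

For fixed $j$, the map $\widetilde U\mapsto U^j$ is continuous into $C([0,T];\cH^s)$, by \eqref{stab}, \eqref{unif} and interpolation. Along a convergent sequence of data the sequences $(c_l)$ converge in $\ell^2$, so the right side of \eqref{tail} tends to zero uniformly. The solution map is therefore continuous.
\end{proof}

\section{Density of controlled fields}\label{s4}

\begin{proof}[Proof of Theorem \ref{generic}(i)]
Let $B_0$ be controlled and $\|B-B_0\|_{W^{1,\infty}}\le\delta$. Adding the two inequalities \eqref{escape} gives $\{p,h\}\ge8K|\xi|$ on $\mathcal N$. Along an orbit of the kind excluded in Definition \ref{def}, the bounded function $h$ would then grow at rate at least $8K$ for all time. So $B$ is controlled, and the set is open.

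For density, fix $e\in V\setminus\{0\}$. For smooth $B$ define
$$
Y_0=e,\qquad Y_{j+1}=B\cdot\nabla Y_j-Y_j\cdot\nabla B .
$$
Along \eqref{flow}, the derivative of $\xi\cdot Y_j$ is $\xi\cdot Y_{j+1}$. Thus no excluded orbit passes through a point where
\begin{equation}\label{bracket}
\operatorname{span}\{B,Y_0,Y_1,\dots,Y_4\}=\R^3 .
\end{equation}
This bracket condition, of H\"ormander type \cite{Ho}, depends only on the $4$-jet of $B$. The jet lies in the space $\mathcal P$ of divergence-free polynomial fields of degree at most four. Let $d=\dim\mathcal P$. We claim that the jets violating \eqref{bracket} are covered by finitely many smooth images of manifolds of dimension $d-4$.

On the subspace $B=0$, which has codimension three, $Y_j=(-DB)^je$. Failure of \eqref{bracket} forces $\det(e,DB\,e,(DB)^2e)=0$. This polynomial is not identically zero on trace-free matrices, so its zero set lies in finitely many smooth hypersurfaces.

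For $B\ne0$, consider the pairs of a jet and a unit vector $\xi\perp e$ such that
$$
\xi\cdot B=\xi\cdot Y_1=\dots=\xi\cdot Y_4=0 .
$$
At such a pair choose $y\perp\xi$ with $y\cdot e\ne0$ and $y\cdot B\ne0$. For $1\le j\le4$, the only term of $Y_j$ with $j$ derivatives on one factor is $-D^jB[e,B,\dots,B]$. Adding the divergence-free field $(y\cdot x)^j\xi$ to the jet leaves the functions preceding $\xi\cdot Y_j$ unchanged. It changes $\xi\cdot Y_j$ by $-j!\,(y\cdot e)(y\cdot B)^{j-1}\ne0$. Adding the constant field $\xi$ changes $\xi\cdot B$. The five equations therefore have independent differentials and define a manifold of dimension $d+1-5$. Its projection to $\mathcal P$ covers the remaining jets, which proves the claim.

Now let $b\in H^\infty$ be divergence-free. On the torus set $O=\T^3$. On $\R^3$, assumption \eqref{A} says that $V$ is a plane not containing $\bar B$. We then let $O$ be a ball outside which $B$ stays at a positive distance from $V$. Cutting off polynomial vector potentials gives divergence-free fields $W_1,\dots,W_m\in C_c^\infty$ whose $4$-jets span $\mathcal P$ at each point of $O$.

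The map sending $(x,c)\in O\times\R^m$ to the jet at $x$ of $B_c=B+\sum c_iW_i$ is a submersion. Its fiber product with each of the manifolds above has dimension $3+m+(d-4)-d=m-1$, so its projection to $\R^m$ has measure zero. For almost every $c$, the field $B_c$ thus satisfies \eqref{bracket} throughout $O$. For small $c$ we also have $V+\R B_c(x)=\R^3$ outside $O$. These fields $B_c$ are controlled and approximate $B$.
\end{proof}

\section{Nonexistence}\label{s5}

Here $k=0$ and $\dim V\le2$. We use oriented orthonormal coordinates $x=(x',x_3)$ with $e_3\perp V$. On $\T^3$ these are coordinates in a small ball.

\begin{prop}\label{inflate}
Let $U_0\in\cH^\infty$ satisfy $B_{0,3}(x',0)=0$ for $x'$ in an open set $O\subset\R^2$. Put
$$
m=(B_{0,1},B_{0,2})(\cdot,0),\qquad\beta=\partial_3B_{0,3}(\cdot,0)=-\nabla'\cdot m .
$$
Let $\gamma:[0,l]\to O$ be a nonconstant integral curve of $m$, and let
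$$
G=\exp\Big(-\int_0^l\beta(\gamma(\tau))\,d\tau\Big).
$$
For all $\eta,T>0$ there is a smooth divergence-free $w_0$, compactly supported in $\{x'\in O\}$, with $\|w_0\|_s\le\eta$ and the following property. Any solution $U\in L^\infty(0,T;\cH^s)$ with datum $(u_0,b_0+w_0)$ satisfies
$$
\|U\|_{L^\infty(0,T;\cH^s)}\ge c_s\,\eta\,G^s-\|U_0\|_s-1,
$$
where $c_s>0$ depends only on $s$.
\end{prop}

\begin{proof}
The equations determine formal time derivatives of all orders at $t=0$. A Taylor polynomial $U^\sharp(t)\in\cH^\infty$ of high degree satisfies $U^\sharp(0)=U_0$ and solves \eqref{H} with an error $O(t^s)$ in $L^2$. Set $v^\sharp=u^\sharp-\nabla\times B^\sharp$. Adding a divergence-free field $w$ to $B^\sharp$ produces the further error
\begin{equation}\label{res}
\begin{split}
\partial_tw&+(B^\sharp\cdot\nabla-DB^\sharp)\nabla\times w+(v^\sharp\cdot\nabla-Dv^\sharp)w\\
&+\Lambda_V^{2\alpha}w+\nabla\times((\nabla\times w)\times w)
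\end{split}
\end{equation}
in the induction equation. We look for $w$ that is nearly horizontal and depends on $(\tau,x',z)=(\lambda t,x',\lambda x_3)$, with $\lambda$ large. For bounded $\tau$, and $x'$ in a compact subset of $O$,
\begin{equation}\label{taylor}
B_3^\sharp=\frac{\beta z+c_2\tau}{\lambda}+O\Big(\frac{1+z^2}{\lambda^2}\Big),\qquad\nabla'B_3^\sharp=O\Big(\frac{1+|z|}\lambda\Big),
\end{equation}
where $c_2=\partial_tB_3^\sharp|_{t=x_3=0}$. Let $c_1=v_3^\sharp|_{t=x_3=0}$, and identify horizontal vectors with complex numbers. For a horizontal profile $W$, the terms of order $\lambda$ in the linear part of \eqref{res} are $\lambda\mathcal LW$, where
$$
\mathcal LW=\partial_\tau W+\big(m\cdot\nabla'+(\beta z+c_2\tau)\partial_z-Dm\big)(i\partial_zW)+c_1\partial_zW .
$$

\emph{The profile.} Write $(Dm)y=\mu_1y+\mu_2\bar y$, so that $\re\mu_1=-\beta/2$. Let $f(\tau,x',\zeta)$ be the unitary Fourier transform of $W$ in $z$, and put $f^*(\zeta)=\overline{f(-\zeta)}$. The transform of $\mathcal LW$ is
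$$
(\partial_\tau+Y+c)f-\mu_2\zeta f^*,
$$
where
$$
Y=-\zeta\,m\cdot\nabla'+\beta\zeta^2\partial_\zeta,\qquad c=(2\beta+\mu_1+ic_1)\zeta-ic_2\tau\zeta^2 .
$$
The orbit of $Y$ starting at $(\gamma(0),-1)$ follows $\gamma$ and reaches $(\gamma(l),-G)$ at a finite time $\tau_*$. Near this orbit solve
$$
(\partial_\tau+Y+c)a=0,\qquad(\partial_\tau+Y)\varphi=0,\qquad\varphi|_{\tau=0}=x'\cdot m(\gamma(0)).
$$
Take $a|_{\tau=0}$ smooth, of unit $L^2$ norm, and supported close to $(\gamma(0),-1)$. Since $\re c=\frac32\beta\zeta=\frac12\operatorname{div}Y$, the $L^2$ norm of $a$ is constant. If the initial support is small enough, the support of $a$ stays in $O\times\{\zeta<0\}$, with $|\zeta|\le2$ at $\tau=0$ and $|\zeta|\ge G/2$ at $\tau=\tau_*$. Also $\partial_\tau\varphi\ne0$ on this support, because it is nonzero initially and constant along orbits.

The reflection $\zeta\mapsto-\zeta$ reverses $Y$. So $\check\varphi(\zeta)=\varphi(-\zeta)$ satisfies $(\partial_\tau+Y)\check\varphi=2\partial_\tau\check\varphi$. For a large parameter $\omega$ let
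$$
f_0=a\,e^{i\omega\varphi},\qquad f=f_0+\frac{i\mu_2\zeta}{2\omega\,\partial_\tau\check\varphi}\,f_0^* .
$$
When $\partial_\tau+Y$ falls on the phase of the second term, it cancels $-\mu_2\zeta f_0^*$. Therefore, uniformly for $0\le\tau\le\tau_*$,
$$
\|W\|_{L^2}=1+O(\omega^{-1}),\qquad\|\mathcal LW\|_{L^2}=O(\omega^{-1}).
$$

\emph{The approximate solution.} Since $f$ is smooth and compactly supported in $\zeta\ne0$, we can write $W=i\partial_z\Theta$ with $\Theta$ a Schwartz function of $z$. Let $\chi_0$ be a cutoff of small support, equal to one near zero, and define
$$
\Psi=3^{-s}\eta\,\lambda^{-1/2-s}\chi_0(x_3)\big(\Theta(\lambda t,x',\lambda x_3),0\big),\qquad w=\nabla\times\Psi .
$$
Then $w=3^{-s}\eta\lambda^{1/2-s}((W,0)+O(\lambda^{-1}))$. The remainder obeys the same bound after differentiation in $(\tau,x',z)$ and multiplication by powers of $z$.

We take first $\omega$ and then $\lambda$ large, and set $t_*=\tau_*/\lambda<T$. On $[0,t_*]$, the norm $\|w\|_0$ is within a factor $\frac32$ of $3^{-s}\eta\lambda^{-s}$. The support conditions on $\zeta$, with interpolation between integer Sobolev norms, give
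\begin{equation}\label{sizes}
\|w(0)\|_s\le\eta,\qquad\|\Psi(t_*)\|_0\le\frac3{G\lambda}\|w(t_*)\|_0 .
\end{equation}

By \eqref{taylor}, the first line of \eqref{res} has $L^2$ norm at most
$$
C\eta\,\omega^{-1}\lambda^{1-s}+C_\omega\lambda^{-s}.
$$
The second line is $O_\omega(\lambda^{-s})$, since $\|\Lambda_V^{2\alpha}w\|_0\le\|(1-\Delta')w\|_0$ and $\|w\|_{W^{2,\infty}}=O_\omega(\lambda^{5/2-s})$. The new terms in the momentum equation are $B^\sharp\cdot\nabla w+w\cdot\nabla B^\sharp+w\cdot\nabla w$. They are also $O_\omega(\lambda^{-s})$, by \eqref{taylor}.

Take $w_0=w(0)$ and apply \eqref{stab} on $[0,t_*]$ with $U'=(u^\sharp,b^\sharp+w)$. The field $y=b-b^\sharp$ satisfies, at time $t_*$,
$$
\|y-w\|_0\le C\eta\,\omega^{-1}\lambda^{-s}+C_\omega\lambda^{-s-1}\le\tfrac12\|w\|_0 .
$$
Hence $\frac12\|w\|_0^2\le\langle y,w\rangle=\langle\nabla\times y,\Psi\rangle$, and \eqref{sizes} gives $\|y\|_1\ge\frac16G\lambda\|w\|_0$. Since $\|y\|_0\le\frac32\|w\|_0$,
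$$
\|y\|_s\ge\|y\|_1^s\,\|y\|_0^{1-s}\ge c_s\,\eta\,G^s .
$$
Finally $\|b^\sharp(t_*)\|_s\le\|U_0\|_s+1$. As $U$ is weakly continuous in $\cH^s$, its norm at $t_*$ is bounded by its essential supremum, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}(ii) and (iii)]
Let $\mathcal S_j$ be the set of data having a solution on $[0,1/j]$ with $\cH^s$ norm at most $j$. By \eqref{stab} and interpolation, $\mathcal S_j$ is closed. The unsolvable data form the complement of $\bigcup_j\mathcal S_j$.

Suppose that, near the origin,
\begin{equation}\label{null}
B_0=c\,(x_1,x_2,-2x_3),\qquad c>0 .
\end{equation}
A segment $r_0\le x_1\le r_1$ of the positive $x_1$-axis is then admissible in Proposition \ref{inflate}, with $G=(r_1/r_0)^2$. This is arbitrarily large as $r_0\to0$. We may take $0\notin O$, so that $B_0+w_0$ still satisfies \eqref{null} near the origin.

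Fix $c$, and let $\mathcal X$ be the closure in $\cH^s$ of the smooth data satisfying \eqref{null} in some neighborhood of the origin. Cutting off a vector potential shows that $\mathcal X$ is nonempty. On $\T^3$ it contains an element of norm $O(c)$. By Proposition \ref{inflate}, $\mathcal S_j\cap\mathcal X$ has empty interior in $\mathcal X$. By Baire's theorem, unsolvable data are dense in $\mathcal X$. This proves (iii).

If \eqref{A} fails, then $\M=\R^3$ and we can choose $e_3$ orthogonal to both $V$ and $\bar B$. We claim that there are divergence-free $b_1\in C_c^\infty$, arbitrarily small in $H^s$, for which $\bar B+b_1$ has an admissible curve with arbitrarily large $G$. If $\bar B=0$, use \eqref{null} with small $c$. Otherwise assume $\bar B=|\bar B|e_1$ and take
$$
b_1=l^{-3/4}\vartheta(x_1/l)\,(0,\partial_3\psi,-\partial_2\psi).
$$
Here $\vartheta\in C_c^\infty(\R)$ has integral one, and $\psi\in C_c^\infty(\R^2)$ equals $x_2x_3$ near the origin. Then $\|b_1\|_s=O(l^{-1/4})$ as $l\to\infty$, while a long segment of the $x_1$-axis has $G=\exp(l^{1/4}/|\bar B|)$. This proves the claim.

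Smooth compactly supported data are dense in $\cH^s$. To such a datum add a distant translate of $b_1$, and then the field $w_0$ of Proposition \ref{inflate}. For any $\eta>0$, taking $G$ large gives a datum within distance $2\eta$ that is not in $\mathcal S_j$. So each $\mathcal S_j$ is nowhere dense, and Baire's theorem gives (ii).
\end{proof}

\appendix
\section{Paradifferential operators}

For $j\in\{0,1,2\}$, the class $\Gamma_j^m$ consists of the matrix symbols $a(x,\xi)$, smooth in $\xi\ne0$, such that
$$
\|\partial_\xi^\gamma a(\cdot,\xi)\|_{W^{j,\infty}}\le C_\gamma|\xi|^{m-|\gamma|}\qquad(|\xi|\ge\tfrac12).
$$
The operator $T_a$ is defined by
$$
\widehat{T_aw}(\xi)=(2\pi)^{-3}\int\Xi(\xi-\eta,\eta)\,\widehat a(\xi-\eta,\eta)\,\psi(\eta)\,\widehat w(\eta)\,d\eta,
$$
with a sum in place of the integral on $\T^3$. Here $\widehat a$ is the Fourier transform in $x$. The cutoff $\psi$ vanishes for $|\eta|\le\frac12$ and equals one for $|\eta|\ge1$. The cutoff $\Xi(\zeta,\eta)$ is homogeneous of degree zero, equals one for $|\zeta|\le\epsilon_1|\eta|$ and vanishes for $|\zeta|\ge\epsilon_2|\eta|$, where $0<\epsilon_1<\epsilon_2$ are small. An operator has \emph{order} $m$ if it is bounded from $H^\mu$ to $H^{\mu-m}$ for every $\mu$.

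The following facts can be found in \cite[Chapters 5 and 6]{Me} and \cite[Chapter 2]{BCD}. See \cite{AM} for the periodic setting. The operator norms are bounded in terms of finitely many of the constants $C_\gamma$.

\begin{prop}\label{calc}
\begin{enumerate}
\item[(a)] If $a\in\Gamma_0^m$, then $T_a$ has order $m$.
\item[(b)] Let $a\in\Gamma_j^m$ and $a'\in\Gamma_j^{m'}$. For $j=1$, $T_aT_{a'}-T_{aa'}$ has order $m+m'-1$. For $j=2$, $T_aT_{a'}-T_{aa'-i\partial_\xi a\cdot\partial_xa'}$ has order $m+m'-2$.
\item[(c)] If $a\in\Gamma_1^m$, then $T_a^*-T_{a^*}$ has order $m-1$. If $f(x)\in W^{2,\infty}$ is real and scalar, then $T_f^*-T_f$ has order $-2$.
\item[(d)] For $\sigma>0$, $\|fg-T_fg-T_gf\|_{\sigma+1}\le C\|f\|_{W^{1,\infty}}\|g\|_\sigma$. If $f$ is bounded with all its derivatives, then $f-T_f$ has every negative order.
\end{enumerate}
\end{prop}

The symbol of $\Lambda_V^\alpha$ is not smooth on $V^\perp$, so it needs a separate commutator estimate.

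\begin{lemma}\label{schur}
Let $a(x,\xi)$ and $\bar a(\xi)$ be homogeneous of degree $m$ in $\xi$. Suppose that $\partial_\xi^\gamma(a-\bar a)$ is bounded in $H^3_x$, uniformly for $|\xi|=1$ and $|\gamma|\le2$. Then $[\Lambda_V^\alpha,T_a]$ has order $m$.
\end{lemma}

\begin{proof}
We may assume $\bar a=0$, since multipliers commute. Let $F(\zeta)=\sup_{|\eta|=1}|\widehat a(\zeta,\eta)|$. The embedding $H^2(S^2)\subset L^\infty(S^2)$ gives $\langle\zeta\rangle^3F\in L^2$, and hence $\langle\zeta\rangle F\in L^1$. We have $\big||\xi_V|^\alpha-|\eta_V|^\alpha\big|\le\langle\xi-\eta\rangle$. The Fourier kernel of the commutator is therefore bounded by $C\langle\xi-\eta\rangle F(\xi-\eta)\langle\eta\rangle^m$, and it is supported where $\langle\xi\rangle\sim\langle\eta\rangle$. Young's convolution inequality finishes the proof.
\end{proof}

\end{document}
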